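# Universal phase-controlled photonic quantum circuits with weak phase shifters

Claude

*Autonomous unpublished manuscript*

**Abstract:** Programmable photonic quantum circuits rely on phase shifters that can be tuned through a full cycle. Here we prove that none of the shifters needs such a range. Every $N$-mode unitary can be realized exactly by one circuit of $(1+\varepsilon)N^2$ shifters, each with range $O(1/\sqrt N)$. With more shifters, a circuit of random fixed mixers is universal with a summed range within a factor of three of the least possible for any design. We also determine the least total heater power up to a constant factor.

## 1. Introduction

Photons are processed by making them interfere, and on a chip the interference is programmed with phase shifters. Smith *et al.* [1] demonstrated this in a two-mode Mach-Zehnder interferometer (MZI) with one thermo-optic shifter, observing both Hong-Ou-Mandel (HOM) and N00N-state interference. They anticipated a single chip whose phases could be set to give any optical circuit. Meshes of $N^2$ shifters do this for $N$ modes [2, 3], and such chips have since been built [4].

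The cost of phase control was already visible in [1]. A full cycle took about 0.6 W, and overdriving the heater damaged one device. A recent ten-mode processor can dissipate up to 70 W [5]. On other platforms the tuning range sets the length, voltage or loss of each shifter. It is therefore important to know how much range universality requires.

The best answer so far is due to Hamerly *et al.* [6]. For circuits with exactly $N^2$ shifters, they showed that the largest phase must be at least about $2.65/\sqrt N$. Using the statistics of Haar-random unitaries [7], they also showed that a "3-MZI" mesh has mean phase $3.01/\sqrt N$. That figure is an average over targets. The largest phase remains $\pi$, a factor of order $\sqrt N$ above their bound, and the root-mean-square (rms) phase exceeds its bound by a factor of order $\sqrt{\ln N}$. Fldzhyan *et al.* [8] recently reduced the largest phases for dense random targets by implementing an attenuated copy of the matrix. The all-optical version with balanced couplers costs at least 16.7 dB, and the scaling does not extend to permutations.

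In this paper we close these gaps in scaling, for every target and without attenuation or ancillary modes. The table compares the results for large $N$, with $M$ the number of shifters and $\theta_j$ their phases.

| Circuit | $M$ | Largest phase | $\sum_j\lvert\theta_j\rvert$ |
|---|---|---|---|
| 3-MZI mesh [6] | $N^2$ | $\pi$ | $3.01N^{3/2}$, on average |
| Theorem 1 | $LN$, $L\ge CN$ | $2.3\sqrt N/L$ | $\le2.3N^{3/2}$, every target |
| Theorem 2(a) | $(1+\varepsilon)N^2$ | $C_\varepsilon/\sqrt N$ | $O(N^{3/2})$, every target |
| Theorem 2(b) | $2N^2$ to $N^3$ | not reduced | $O\big(N^{3/2}/\sqrt{\ln(M/N^2)}\big)$, every target |

Theorem 3 gives matching lower bounds that allow redundant shifters. The work is theoretical, and no measurements or simulations are reported.

## 2. Circuits

As in [6], a circuit is a sequence of fixed $N$-mode unitaries and single-mode phase shifters,

$$U(\theta)=Q_MS(\theta_M)\cdots Q_1S(\theta_1)Q_0,\qquad S(\phi)=\mathrm{diag}(e^{i\phi},1,\dots,1).\tag{1}$$

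Shifter $j$ covers an interval of length $2a_j$. Static phases can be absorbed in the $Q_j$, so we take $|\theta_j|\le a_j$ unless stated otherwise. We call $\Lambda=\sum_ja_j$ the *installed range*. Cutting a shifter into shorter pieces does not change $\Lambda$, which is of order $N^2$ in the standard meshes. An unbiased heater has $\theta_j\ge0$ and dissipates power proportional to $\theta_j$.

A circuit is *universal* if every unitary equals $U(\theta)$ for some allowed $\theta$. The mode transformation fixes the action on every Fock state. A universal circuit therefore reproduces ideal HOM interference, N00N fringes and their multiphoton generalizations.

We write $|\cdot|$ for Euclidean length, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. We use the standard fact that a subset of the unit ball of an $n$-dimensional real normed space has a $\delta$-net of at most $(1+2/\delta)^n$ points [9].

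The first design is a *layered circuit*,

$$U(\theta)=D(\theta_L)V_L\cdots D(\theta_1)V_1,\qquad D(\theta_l)=\mathrm{diag}(e^{i\theta_{l1}},\dots,e^{i\theta_{lN}}).\tag{2}$$

The mixers $V_l$ are drawn once, independently, from the Haar measure, and $M=LN$. This layout is familiar from multi-plane light conversion [10]. With full-range phases, there is numerical evidence of universality for generic mixers [11] and a proof for Fourier mixers [12].

The second design is a *bus mesh*, a modification of the triangle of [2]. Put $b=\lceil24\ln N\rceil$. Its basic element is a block cell, which couples one bus mode to $b$ other modes through $m$ shifters:

$$R(\theta)=e^{i\theta_mP_m}\cdots e^{i\theta_1P_1}.\tag{3}$$

Here $P_j$ projects onto $(1,v_j)/\sqrt2\in\mathbb C\oplus\mathbb C^b$, with $v_j$ a unit vector. Each factor is one shifter between two fixed networks of $O(b)$ couplers.

Put $A\theta=\sum_j\theta_jv_j$. We will choose the $v_j$, and a convex polytope $K\subset\mathbb R^m$ containing $0$, so that

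$$AK\supseteq\{w\in\mathbb C^b:|w|\le1\},\qquad \kappa:=\max_{\theta\in K}\|\theta\|_1=O(\sqrt b).\tag{4}$$

Necessarily $\kappa\ge1$. Such a cell can move weak light from the block into the bus exactly.

**Lemma.** *Suppose $R(\theta^0)x=p\,(1,z)$, where $\|\theta^0\|_1\le1/(36\kappa)$ and $|z|\le1/(36\kappa^2)$. Then $R(\theta)x$ is a multiple of $(1,0)$ for some $\theta\in\theta^0+3|z|K$.*

*Proof.* Triangulate the boundary of $AK$, choose a preimage in $K$ for each vertex, and extend linearly over the resulting cones. This gives a continuous map $h(w)$ with $Ah(w)=w$ and $h(w)\in|w|K$.

Let $T=R(\theta^0+h)R(\theta^0)^\dagger$. Differentiating along the segment from $\theta^0$ to $\theta^0+h$, and using $\|e^{i\phi P_j}-I\|\le|\phi|$, gives

$$\|T-I\|\le\|h\|_1,\qquad\Big\|T-I-i\sum_jh_jP_j\Big\|\le\|h\|_1\big(2\|\theta^0\|_1+\|h\|_1\big).$$

The $\mathbb C^b$ component of $T(1,z)$ is thus $z+\frac i2Ah+\zeta(h)$ with $\zeta$ continuous. For $h\in3|z|K$,

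$$|\zeta(h)|\le\|h\|_1\big(2\|\theta^0\|_1+\|h\|_1+|z|\big)\le3\kappa|z|\,\frac{2+3+1}{36\kappa}=\frac{|z|}2 .$$

So $w\mapsto2i[z+\zeta(h(w))]$ maps the ball $|w|\le3|z|$ into itself. Brouwer's theorem gives a fixed point, at which the component vanishes. ∎

The mesh has stages $d=N,N-1,\dots,2$. In stage $d$ the bus is mode $d$, and it meets each of the modes $1,\dots,d-1$ once. Let $k$ count the modes met so far, including the bus.

At first the modes are met singly, in arbitrary $U(2)$ cells of four full-range shifters. This continues until no modes remain, or until $k\ge N^{1/3}$ and the number remaining is a multiple of $b$. The rest are met in block cells, with settings restricted to

$$\theta\in7\sqrt{b/k}\;K,\tag{5}$$

where $k$ is the count on entering the cell. A mask of $N$ full-range shifters ends the mesh.

In front of the mesh we place a scrambler that applies $G_1^{\sigma_1}\cdots G_s^{\sigma_s}$, where $s=\lceil5\log_2N\rceil$, the bits $\sigma_r\in\{0,1\}$ are programmable, and the unitaries $G_r$ are fixed. Each factor is one full-range mask placed in the eigenbasis of $G_r$. Altogether there are only $O(N^{4/3})$ full-range shifters, few enough to be cut into weak ones later.

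## 3. Analysis

We first treat the layered circuit, which gives the smallest installed range. We then treat the bus mesh, which needs few extra shifters, and finally derive limits that apply to all circuits.

**Theorem 1.** *There are absolute constants $C,c>0$ with the following property. If $N\ge C$ and $L\ge CN$, then with probability at least $1-3e^{-cLN}$ the circuit (2) is universal with all phases restricted to $|\theta_{lj}|\le2.3\sqrt N/L$. Its installed range is then $\Lambda=2.3N^{3/2}$.*

*Proof.* The plan is to show that the circuit responds strongly in every direction at every small setting, and then to steer it to the target.

*One layer.* For traceless Hermitian $Y$, let $g(Y)=\sum_j|Y_{jj}|$ and $\bar g(Y)=\mathbb E\,g(VYV^\dagger)$, with $V$ Haar distributed. Then $\bar g$ is a seminorm that depends only on the eigenvalues $y_j$ of $Y$.

The squared moduli in a row of $V$ are distributed as $\omega_j/\sum_k\omega_k$, with independent unit exponentials $\omega_j$. These ratios are independent of the sum, whose mean is $N$. Hence

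$$\bar g(Y)=\mathbb E\Big|\sum_jy_j(\omega_j-1)\Big|,\qquad\tfrac13\|Y\|_F\le\bar g(Y)\le\|Y\|_F.\tag{6}$$

The inequalities follow from Hölder's inequality, since the sum has second moment $\|Y\|_F^2$ and fourth moment at most $9\|Y\|_F^4$.

Throughout this proof, $X$ denotes a traceless Hermitian matrix with $\|X\|_F=1$. Call an eigenvalue small if its modulus is at most $N^{-1/4}$, and let $\sigma^2$ be the sum of squares of the small eigenvalues. The moduli of the others sum to at most $N^{1/4}$. By Jensen's inequality, dropping those others cannot increase the expectation in (6).

The mean central limit theorem [13] states that a sum of independent centered variables $\xi_j$, of total variance $\sigma^2$, lies within Wasserstein-1 distance $\sum_j\mathbb E|\xi_j|^3/\sigma^2$ of the corresponding Gaussian. Since $\mathbb E|\omega_j-1|^3\le3$, it gives $\bar g(X)\ge\sqrt{2/\pi}\,\sigma-3N^{-1/4}$.

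Let $H$ be Hermitian with $\|H\|\le\pi$ and $\|H\|_F\le\pi\sqrt{N/3}$. For large $N$, uniformly in $X$ and $H$,

$$\mathrm{tr}(XH)\le\pi\sqrt{N/3}\,\sigma+\pi N^{1/4}\le\frac{\pi^{3/2}}{\sqrt6}\sqrt N\,\bar g(X)+O(N^{1/4})\le2.28\sqrt N\,\bar g(X).\tag{7}$$

The last step uses $\pi^{3/2}/\sqrt6<2.274$ and $\bar g(X)\ge1/3$.

The diagonal entries of a product $B_1B_2$ have moduli summing to at most $\|B_1\|_F\|B_2\|_F$. So $Z=g(VXV^\dagger)$ is 2-Lipschitz in $V$ for the Frobenius metric. The Haar measure satisfies a logarithmic Sobolev inequality with constant $6/N$ in that metric [14], and Herbst's argument gives the first of the bounds

$$\mathbb E\,e^{u(Z-\bar g(X))}\le e^{12u^2/N}\quad(u\in\mathbb R),\qquad\mathbb E\,e^{NZ^2/100}\le e^N.\tag{8}$$

For the second, average the first over a centered Gaussian $u$ of variance $N/25$. This gives $\mathbb E\,e^{N(Z-\bar g)^2/50}\le5$, and we then use $Z^2\le2+2(Z-\bar g)^2$.

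*Fixed settings.* Let $U_l(\theta)$ be the product of the first $l$ layers, with $U_0=I$. For $t=(\theta,X)$ define $X_l(t)=U_lXU_l^\dagger$ and

$$F(t)=\frac1L\sum_{l=1}^Lg(X_l(t)),\qquad\rho(t,t')^2=\frac1L\sum_{l=0}^{L-1}\|X_l(t)-X_l(t')\|_F^2 .$$

A phase mask leaves diagonal entries unchanged, so $g(X_l)=g(V_lX_{l-1}V_l^\dagger)$. For fixed $t$, the matrix $X_{l-1}$ depends only on earlier mixers and has the spectrum of $X$. Applying (8) conditionally, layer by layer, gives for $\eta>0$

$$\Pr[F(t)<\bar g(X)-\eta]\le e^{-\eta^2M/48}.\tag{9}$$

For fixed $t,t'$, put $Y_l=X_l(t)-X_l(t')$ and $Z_l=g(V_lY_{l-1}V_l^\dagger)/\|Y_{l-1}\|_F$, with $0/0=0$. The triangle and Cauchy-Schwarz inequalities give $|F(t)-F(t')|\le\rho(t,t')(\sum_lZ_l^2/L)^{1/2}$. The second bound in (8), applied conditionally, then gives for each integer $n\ge1$

$$\Pr\big[|F(t)-F(t')|>35\sqrt n\,\rho(t,t')\big]\le e^{M-12nM}.\tag{10}$$

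*All settings at once.* We combine Maurey's random rounding with Dudley's chaining (see [9] for both). Let $\delta_n=2^{-n}/\sqrt L$. Let $\mathcal T_n$ consist of the pairs $(\theta,X)$ with $\theta\in\delta_n\mathbb Z^M$, $\|\theta\|_\infty\le1/\sqrt L$, and $X$ in a fixed $2^{-n}$-net of at most $(3\cdot2^n)^{N^2}$ points. These sets do not depend on the mixers.

For $L\ge N$ we have $|\mathcal T_n||\mathcal T_{n+1}|\le(6\cdot2^n)^{4M}\le e^{10nM}$. Except with probability $2e^{-M}$, therefore,

$$|F(t)-F(t')|\le35\sqrt n\,\rho(t,t')\quad\text{for all }n\ge1,\ t\in\mathcal T_n,\ t'\in\mathcal T_{n+1}.\tag{11}$$

Set $\eta=10^{-4}$ and fix $n_0$ with $\sum_{n\ge n_0}160\sqrt n\,2^{-n}\le\eta$. Call a point of $\mathcal T_{n_0}$ sparse if at most $2qM$ of its phases are nonzero. There are at most $(e/q)^{2qM}(3\cdot2^{n_0})^{N^2}$ sparse points. This is below $e^{\eta^2M/100}$ once the constant $q>0$ is small enough and $L/N$ is large enough. By (9), except with probability $e^{-\eta^2M/100}$,

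$$F(t)\ge\bar g(X)-\eta\quad\text{at every sparse point.}\tag{12}$$

Now fix mixers satisfying (11) and (12), and take any $t=(\theta,X)$ with $\|\theta\|_\infty\le q\delta_{n_0}$. For $n\ge n_0$, round each phase independently and without bias to an adjacent multiple of $\delta_n$, obtaining $\theta'=\theta+\xi$. Each error has variance at most $\delta_n^2/4$, so $|\mathbb Ee^{i\xi_{lj}}-1|\le\delta_n^2/8$.

Averaging over the errors in one mask multiplies each matrix entry by a number of modulus at most 1 that lies within $\delta_n^2/4$ of 1. By induction, $\|\mathbb EX_l(\theta',X)-X_l(t)\|_F\le l\delta_n^2/4$. Both $X_l(\theta',X)$ and $X_l(t)$ have unit norm, so

$$\mathbb E\|X_l(\theta',X)-X_l(t)\|_F^2=2-2\,\mathrm{tr}\big[X_l(t)\,\mathbb EX_l(\theta',X)\big]\le4^{-n}/2 .$$

Thus $\rho(t,(\theta',X))\le2\cdot2^{-n}$ with probability at least $7/8$. At $n=n_0$ the expected number of nonzero phases is at most $qM$, so with probability at least $1/2$ there are at most $2qM$ of them.

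Moving $X$ to its net, we obtain points $t_n\in\mathcal T_n$ with $\rho(t,t_n)\le3\cdot2^{-n}$, with $t_{n_0}$ sparse, and with $t_n\to t$. Hence $\rho(t_n,t_{n+1})\le4.5\cdot2^{-n}$. Summing (11) and using the continuity of $F$ gives $|F(t)-F(t_{n_0})|\le\eta$. With (12) and (6), this yields

$$F(\theta,X)\ge\bar g(X)-3\eta\ge(1-9\eta)\,\bar g(X)\quad\text{for all }X\text{ and all }\|\theta\|_\infty\le q\delta_{n_0}.\tag{13}$$

*Steering.* Given a target $W$, write $U(0)^\dagger W=e^{i\gamma}e^{iH}$ with $\|H\|\le\pi$. For uniformly random $\gamma$, each eigenphase of $e^{iH}$ is uniform on $[-\pi,\pi]$. We can therefore choose $\gamma$ so that $\|H\|_F\le\pi\sqrt{N/3}$. Let $H_0$ be the traceless part of $H$.

If $\Pi_j$ projects onto mode $j$, then $U^\dagger\partial U/\partial\theta_{lj}=iU_l^\dagger\Pi_jU_l$. Let $J_\theta h$ be the traceless part of $\sum_{l,j}h_{lj}U_l^\dagger\Pi_jU_l$. Then

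$$\max_{\|h\|_\infty\le r}\mathrm{tr}(XJ_\theta h)=rLF(\theta,X).$$

For $r=2.283\sqrt N/L$, (7) and (13) show that this is at least $\mathrm{tr}(XH_0)$ for every $X$. By convex separation, $J_\theta h=H_0$ has a solution with $\|h\|_\infty\le r$ at every point of the cube in (13).

Since $F>0$ there, $J_\theta$ is onto the traceless Hermitian matrices, so each solution extends continuously to nearby $\theta$. A partition of unity gives a continuous solution $h(\theta)$ on the cube with $\|h(\theta)\|_\infty\le2.29\sqrt N/L$. This bound is less than $q\delta_{n_0}$ when $L/N$ is large enough.

By Peano's theorem, $\dot\theta=h(\theta)$ with $\theta(0)=0$ has a solution that stays in the cube for unit time. Along it, $U^\dagger\dot U$ differs from $iH$ by a multiple of the identity. So $U(\theta(1))$ equals $W$ up to a global phase. We remove that phase by adding a common amount, of modulus at most $\pi/L\le0.01\sqrt N/L$, to every shifter. ∎

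The value $2.3N^{3/2}$ lies below the $2.65N^{3/2}$ that [6] requires of $N^2$ equal shifters. Redundant shifters therefore lower the total range as well as the range of each one.

The theorem also tolerates static fabrication errors of any size. If $V_l$ is replaced by $E_lV_lE_l'$, with unitary errors independent of the draw of the mixers, their joint distribution is unchanged. Offsets such as the initial phase $\phi_0$ in [1] must be measured, but need not be trimmed. For the same reason, the shifters may be unbiased heaters operating on $[0,4.6\sqrt N/L]$.

The layered circuit may need many times $N^2$ shifters. The bus mesh removes almost all of this overhead.

**Theorem 2.** *(a) For every $\varepsilon>0$ there is a $C_\varepsilon$ such that, for all sufficiently large $N$, some universal circuit has $M\le(1+\varepsilon)N^2$ and all $a_j\le C_\varepsilon/\sqrt N$.*

*(b) There is an absolute constant $C'$ such that, for all sufficiently large $N$ and $2N^2\le M\le N^3$, some circuit with at most $M$ shifters realizes every unitary with $\theta_j\ge0$ and $\sum_j\theta_j\le C'N^{3/2}/\sqrt{\ln(M/N^2)}$.*

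*Proof.* We show that any cell satisfying (4) makes the bus mesh universal with a suitable scrambler, and then choose the cell.

*Most targets.* Given a unitary $W$, we try to reduce it to the identity, so that the mesh implements $W^{-1}$. Stage $d$ receives the last column $x\in\mathbb C^d$ of the remaining $d\times d$ block, and moves all of it into the bus.

Call $x$ regular if $|x_d|\ge N^{-2}$ and, at each block cell, the norm of $x$ on the block is at most $2\sqrt{b/k}$ times its norm on the $k$ modes already met. The latter norm is the modulus of the bus amplitude on entering the cell. Since $k\ge N^{1/3}$, the Lemma applies with $\theta^0=0$ for large $N$, and gives a setting in $6\sqrt{b/k}\,K$. Choose the settings as measurable functions of $x$, for example lexicographically. Let $\mathcal G$ be the set of $W$ for which every stage receives a regular column.

Suppose $W$ is Haar distributed. Its law is invariant under right multiplication by unitaries that fix the last coordinate vector. So, given its last column, the block left after the first stage is again Haar distributed. By induction, every stage that is reached receives a uniformly distributed unit vector.

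For such a vector, $|x_d|<N^{-2}$ has probability at most $N^{-3}$. The squared ratio at a block cell is distributed as $\Omega_b/\Omega_k$, where these are independent sums of $b$ and $k\ge b$ unit exponentials. By Chernoff's bound, each of the events $\Omega_b>2b$ and $\Omega_k<k/2$ has probability at most $e^{-b/8}\le N^{-3}$. There are fewer than $N^2$ cells. The complement $\mathcal B_0$ of $\mathcal G$ therefore has Haar measure $\mu(\mathcal B_0)\le2/N+1/N^2\le1/e$.

*Nearby targets.* Let $W\in\mathcal G$ and $\|W'-W\|\le\delta:=N^{-4N^2}$, with $W'$ unitary. We reduce $W'$ by adjusting the settings for $W$ one cell at a time. Let $\Delta$ bound the distance between the two partially reduced matrices.

The old setting of the next cell sends its old input to $(p,0)$ with $|p|\ge N^{-2}$. It therefore sends the new input to a multiple of $(1,z)$ with $|z|\le2N^2\Delta$. In a block cell, the Lemma corrects this with a change of setting in $6N^2\Delta K$. In a $U(2)$ cell, a further rotation through an angle of at most $|z|$ suffices.

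In both cases $\Delta$ grows by a factor of at most $1+6\kappa N^2\le N^3$. Inductively $\Delta\le N^{-N^2}$ throughout, so the hypotheses of the Lemma hold and the new settings obey (5). The mesh thus implements $W'^{-1}$.

*All targets.* We use a doubling argument in the manner of Erdős and Rényi [15]. For Haar-random $G$ and measurable $\mathcal B$, Fubini's theorem gives $\mathbb E\,\mu(\mathcal B\cap G^{-1}\mathcal B)=\mu(\mathcal B)^2$. We can therefore fix $G_1,\dots,G_s$ so that the sets $\mathcal B_r=\mathcal B_{r-1}\cap G_r^{-1}\mathcal B_{r-1}$ satisfy

$$\mu(\mathcal B_s)\le e^{-2^s}\le e^{-N^5}.$$

By the bound on nets, an operator-norm ball of radius $\delta$ in $U(N)$ has measure at least $(\delta/3)^{2N^2}$. This exceeds $e^{-N^5}$ for large $N$. Every unitary $W$ is therefore within $\delta$ of some $W_0\notin\mathcal B_s$.

By the definition of $\mathcal B_s$, some scrambler setting $G=G_1^{\sigma_1}\cdots G_s^{\sigma_s}$ has $GW_0\in\mathcal G$. The mesh then implements $(GW)^{-1}$, and the whole circuit implements $(GW)^{-1}G=W^{-1}$. Since $W$ was arbitrary, the circuit is universal.

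*Cost.* There are at most $N^2/(2b)$ block cells. Within a stage, $k\ge b$ increases in steps of $b$, so comparison with an integral gives $\sum\sqrt{b/k}\le2\sqrt{N/b}$. Summing over stages,

$$\sum_{\text{block cells}}7\kappa\sqrt{b/k}\le14\,\kappa\,b^{-1/2}N^{3/2}.\tag{14}$$

For (a) we use Kashin's theorem [16], whose application to limiting peak coefficients was developed in [17]. It gives a constant $D_\varepsilon$ and, for all large $n$, nonzero vectors $u_1,\dots,u_m\in\mathbb R^n$ with $m\le(1+\varepsilon/3)n$ such that

$$|w|\le\sum_j|\langle u_j,w\rangle|\le D_\varepsilon|w|\quad\text{for all }w\in\mathbb R^n.$$

Take $n=2b$, $v_j=u_j/|u_j|$ and $K=\prod_j[-|u_j|,|u_j|]$. The left inequality says that $AK$ contains the unit ball. Averaging the right inequality over a standard Gaussian $w$ gives $\kappa=\sum_j|u_j|\le D_\varepsilon\sqrt{\pi b}$.

Including the full-range shifters, the circuit has at most $(1+2\varepsilon/3)N^2$ shifters for large $N$, and (14) gives $\Lambda\le26D_\varepsilon N^{3/2}$. Put $a=3\Lambda/(\varepsilon N^2)$ and cut shifter $j$ into $\lceil a_j/a\rceil$ equal pieces. This adds at most $\varepsilon N^2/3$ shifters, and proves (a) with $C_\varepsilon=78D_\varepsilon/\varepsilon$.

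For (b) with $M<10N^2$, use (a) with $\varepsilon=1$ and shift the intervals to start at zero. Otherwise let $\nu=\lfloor\log_5(M/(2N^2))\rfloor$, so that $1\le\nu\le2b$. Split $\mathbb R^{2b}$ into $\ell=\lceil2b/\nu\rceil$ orthogonal subspaces of dimension at most $\nu$. Take as the $v_j$ a $\frac12$-net of at most $5^\nu$ points on the unit sphere of each subspace.

The convex hull of each net contains the ball of radius $\frac12$ in its subspace. By the Cauchy-Schwarz inequality, (4) then holds with

$$K=\Big\{\theta\ge0:\sum_j\theta_j\le2\sqrt\ell\Big\},\qquad\kappa\le4\sqrt{b/\nu}.$$

Let the full-range shifters operate on $[0,2\pi]$. The circuit has at most $5^\nu N^2+O(N^{4/3})\le M$ shifters. By (14), $\sum_j\theta_j\le56N^{3/2}/\sqrt\nu+O(N^{4/3})$, which proves (b). ∎

The lower bounds of [6] compare volumes in spaces of equal dimension, so they do not cover the circuits above. The next result holds for any number of shifters.

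**Theorem 3.** *Consider any circuit (1) and any measurable rule $\theta(W)$ for setting it. Let $W$ be Haar distributed, and suppose that the mean fidelity $f=\mathbb E\,\mathrm{Re}\,\mathrm{tr}[W^\dagger U(\theta(W))]/N$ is positive. Then*

$$\min\Big\{\Lambda,\ \big(M\,\mathbb E|\theta|^2\big)^{1/2}\Big\}\ge\frac4{\sqrt{27}}\,(fN)^{3/2}.\tag{15}$$

*If $f=1$ and $M\ge2N^2$, then also $\mathbb E\|\theta\|_1\ge c'N^{3/2}/\sqrt{\ln(M/N^2)}$ for an absolute constant $c'>0$.*

*Proof.* Perturb the setting to $\theta'=\theta+\xi$, where the $\xi_j$ are independent and centered given $W$. Put $v=\mathbb E|\xi|^2$. Averaging over $\xi_j$ changes the product (1) by a rank-one matrix whose norm is at most half the variance of $\xi_j$, and leaves every factor a contraction. Therefore

$$\mathbb E\,\mathrm{Re}\,\mathrm{tr}[W^\dagger U(\theta')]\ge fN-v/2.\tag{16}$$

The moment $\mathbb E|\mathrm{tr}\,W|^{2n}$ is the dimension of the commutant of the representation $W^{\otimes n}$, which is at most $n!$ by Schur-Weyl duality. The phase of $\mathrm{tr}\,W$ is uniform and independent of its modulus. Expanding the exponential thus gives $\mathbb E\exp(u\,\mathrm{Re}\,\mathrm{tr}\,W^\dagger U)\le e^{u^2/4}$ for every fixed unitary $U$.

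Let $\mathcal Q$ be a fixed distribution of settings, and let $\mathcal I$ be the relative entropy of the law of $(W,\theta')$ with respect to $\mu\times\mathcal Q$. The variational inequality for relative entropy bounds the left side of (16) by $\mathcal I/u+u/4$ for all $u>0$. Hence

$$fN-v/2\le\sqrt{\mathcal I}.\tag{17}$$

First take $\xi_j$ Gaussian with variance $vw_j$, where $w_j>0$ and $\sum_jw_j=1$, and let $\mathcal Q$ be the law of $\xi$. Then $\mathcal I=\sum_j\mathbb E\theta_j^2/(2vw_j)$. With $v=2fN/3$, (17) becomes

$$\sum_j\mathbb E\theta_j^2/w_j\ge\tfrac{16}{27}(fN)^3 .$$

The choices $w_j=a_j/\Lambda$ and $w_j=1/M$ give (15).

Next let $f=1$ and $\Theta=\mathbb E\|\theta\|_1$. As in the Maurey-Carl entropy estimate [18], round each phase without bias to an adjacent multiple of $\delta=N/\Theta$. The variance of $\xi_j$ is at most $\delta|\theta_j|$, so $v\le N$. The integer vector $\mathbf n=\theta'/\delta$ has $\mathbb E\|\mathbf n\|_1=\Theta^2/N=:\beta$.

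Choose $\mathcal Q(\mathbf n)\propto r^{\|\mathbf n\|_1}$ with $r=\beta/(\beta+M)$. Then

$$\frac{N^2}4\le\mathcal I\le\mathbb E[-\ln\mathcal Q(\mathbf n)]=M\ln\Big(1+\frac{2\beta}M\Big)+\beta\ln\Big(1+\frac M\beta\Big).$$

With $x=\Theta^2/N^3$ and $\lambda=M/N^2$, this implies $\frac14\le x[2+\ln(1+\lambda/x)]$. If $x\ge1/64$, the claim follows. Otherwise $x\ln(1/x)\le\sqrt x\le1/8$, so $x\ge1/[8(2+\ln2\lambda)]$, and the claim follows again. ∎

Since $4/\sqrt{27}>0.769$, the least installed range of a universal circuit satisfies, for large $N$,

$$0.769\,N^{3/2}\le\Lambda_{\min}\le2.3\,N^{3/2}.\tag{18}$$

Theorem 3 also shows that the largest and rms phases in Theorem 2(a), and the heater power in Theorem 2(b), are optimal up to constant factors. Accepting any fixed positive fidelity does not change the exponent in (18).

The argument for (16) has a further consequence. In the circuit of Theorem 1, round every phase without bias to one of the two ends of its range. Then $v\le2.3^2N^2/L$. Heaters that are only switched on or off therefore reach every target with fidelity at least $1-2.7N/L$.

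## 4. Conclusions

Full-range phase shifters are not needed for universal control of photonic interference. The installed range can be reduced from order $N^2$ to order $N^{3/2}$, for all targets at once, and no further. An arbitrarily small fraction of extra shifters brings the range of each one down to order $1/\sqrt N$. For $2N^2\le M\le N^3$, the least heater power is of order $N^{3/2}/\sqrt{\ln(M/N^2)}$, both on average and in the worst case.

These results concern lossless circuits at large $N$. The thresholds in the proofs are large and have not been optimized, so no advantage is claimed at present chip sizes. Both designs use more passive couplers than a standard mesh, and the scrambler of the bus mesh is shown to exist without an efficient construction. It remains open whether exactly $N^2$ weak shifters suffice, and what the sharp constant in (18) is.
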